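\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title[Elementary constructions of capillary bores]{Elementary constructions of capillary bores for the viscous Saint-Venant system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meng and Tice recently constructed traveling bores for the viscous Saint-Venant system with capillarity in three regimes: weak capillarity, strong gravity, and small amplitude. Their proofs use geometric singular perturbation theory, Leray--Schauder degree, and center manifolds, respectively. We give short proofs of all three theorems, at full strength, that use none of these tools. Two are contraction arguments, and the other compares the winding numbers of two planar loops.
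\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A shallow layer of viscous fluid on an incline can be modeled by the viscous Saint-Venant system. In the normalization of \cite{MT,ST}, the velocity $U$ and height $H>0$ of a traveling wave obey
\[
(4-U)H=A \quad\text{and}\quad H(U-4)U'+aU-4\mu(HU')'+gHH'-\sigma HH'''=4aH .
\]
Here $A\in(0,1)$ is the relative flux, while $a>0$, $\mu>0$, $g\ge0$, and $\sigma\ge0$ measure bottom friction, viscosity, gravity, and capillarity. We fix $a$ and $\mu$ throughout. Eliminating $U$ leaves the ODE
\begin{equation}\label{height}
\sigma H'''+\frac{4\mu A}{H^2}\left(H''-\frac{(H')^2}{H}\right)+\left(\frac{A^2}{H^3}-g\right)H'=f(H),
\end{equation}
where
\[
f(H)=\frac{4a(H-H_-)(H_+-H)}{H^2}\quad\text{and}\quad H_\pm=\frac{1\pm\sqrt{1-A}}{2}.
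\]
For $\iota\in\{-1,1\}$, a \emph{bore of type $\iota$} is a positive smooth solution of \eqref{height} on $\R$, with all derivatives bounded, such that
\begin{equation}\label{limits}
\lim_{t\to\pm\infty}(H,H',H'')(\iota t)=(H_\pm,0,0).
\end{equation}
Bores of type $1$ are called ebbing, and those of type $-1$ are called surging.

In the variable $\rho=\log H$, equation \eqref{height} reads
\begin{equation}\label{profile}
\sigma\bigl(\rho'''+3\rho'\rho''+(\rho')^3\bigr)+b(\rho)\mathcal N(\rho)=0
\quad\text{for}\quad \mathcal N(\rho)=\rho''+G(\rho)\rho'-F(\rho),
\end{equation}
with coefficients
\[
b(r)=4\mu Ae^{-2r},\qquad F(r)=\frac{a}{\mu A}\left(1-e^r-\frac A4e^{-r}\right),\qquad G(r)=\frac{A^2e^{-3r}-g}{b(r)}.
\]
The function $F$ is strictly concave and vanishes at $\rho_\pm=\log H_\pm$. Hence the potential $V(r)=-\int_{\rho_-}^rF$ has exactly one zero $\rho_\ast=\rho_\ast(A)$ besides $\rho_-$. It satisfies $\rho_\ast>\rho_+$, and $V\le0$ on $(-\infty,\rho_\ast]$. Following Stevenson and Tice \cite{ST}, consider the subsets of $[0,\infty)\times(0,1)$ given by
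\[
\mathcal C_{+1}=\{(g,A):g<A^2e^{-3\rho_\ast}\}\quad\text{and}\quad \mathcal C_{-1}=\{(g,A):g>A^2e^{-3\rho_-}\}.
\]
Thus $(g,A)\in\mathcal C_\iota$ means that $\iota G>0$ on $[\rho_-,\rho_\ast]$. For these parameters and $\sigma=0$, bores of type $\iota$ were found in \cite{ST}.

Meng and Tice \cite[Theorems 1.3--1.5]{MT} proved three existence theorems that allow $\sigma>0$. The purpose of this paper is to give simpler proofs of all three. The first says that the bores of \cite{ST} survive weak capillarity. We write $\|\cdot\|$ for the supremum norm on $\R$ and $C^m_b$ for the functions on $\R$ whose derivatives through order $m$ are bounded and continuous. The closed subspace in which these derivatives vanish at $\pm\infty$ is $C^m_0$, and $C^\infty_b=\bigcap_mC^m_b$.

\begin{thm}[Proved in Section \ref{sec_weak}]\label{thm_weak}
Let $(g,A)\in\mathcal C_\iota$. There is a $\sigma_\ast>0$ such that \eqref{height} has a bore $H_\sigma$ of type $\iota$ for each $\sigma\in[0,\sigma_\ast]$, and $\sigma\mapsto H_\sigma$ is continuous from $[0,\sigma_\ast]$ into $C^m_b$ for every $m$.
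\end{thm}

This is slightly stronger than the statement in \cite{MT}, where continuity is measured on bounded intervals. The proof there builds a Fenichel slow manifold and follows the planar flow on it. We take the residual $y=\mathcal N(\rho)$ as the unknown. It solves a damped first order equation, whose solution operator is a contraction for small $\sigma$.

The second theorem allows any capillarity when gravity is strong.

\begin{thm}[Proved in Section \ref{sec_gravity}]\label{thm_gravity}
If $\sigma>0$, $A\in(0,1)$, and $g>64e^{3\rho_\ast}/A$, then \eqref{height} has a surging bore.
\end{thm}

In \cite{MT} this bore is a limit of solutions to truncated boundary value problems, which are produced by a Leray--Schauder homotopy and uniform a priori bounds. We instead flow a small loop in the unstable manifold of $H_+$. If none of its points reached $H_-$, its projection to the $(H,H')$ plane would come unwound from the point $(H_+,0)$ without ever touching it.

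The third theorem describes the bores of small amplitude. For $g\ne8$ we abbreviate
\begin{equation}\label{scales}
\eta=\sqrt{1-A},\qquad \kappa=\frac{8a}{8-g},\qquad \tau=\kappa\eta t,\qquad \beta=\frac{g+4}{8-g}+\frac{128a\mu}{(8-g)^2}.
\end{equation}

\begin{thm}[Proved in Section \ref{sec_flux}]\label{thm_flux}
Fix $\sigma\ge0$ and $g\ge0$ with $g\ne8$, and let $\iota=\sgn(8-g)$. There are $A_0\in(0,1)$, $C>0$, and an open neighborhood $\mathcal V\subset\R^3$ of $(1/2,0,0)$ such that for each $A\in(A_0,1)$ equation \eqref{height} has a bore $H$ of type $\iota$ with the following properties.
\begin{enumerate}
\item $H(0)=1/2$, and $\iota H'>0$ on $\R$.
\item The curve $(H,H',H'')$ stays in $\mathcal V$. Every heteroclinic solution joining $H_-$ and $H_+$ whose curve stays in $\mathcal V$ is a translate of $H$.
\item We have $\|H-\frac12-\frac\eta2\tanh\tau\|\le C\eta^2$, as well as
\begin{align*}
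|H(\pm\iota t)-H_\pm|&\le C\eta e^{-|\kappa|\eta t} &&\text{for } t\ge0,\\
|H^{(j)}(t)|&\le C\eta^{j+1}e^{-|\kappa|\eta|t|} &&\text{for } t\in\R \text{ and } j\in\{1,2,3\}.
\end{align*}
\item To the next order,
\[
\left\|H-\frac12-\frac\eta2\tanh\tau-\beta\eta^2\sech^2\tau\,\log\cosh\tau\right\|\le C\eta^3.
\]
\item If $H_0$ is the corresponding bore for $\sigma=0$, then
\[
\left\|H-H_0-\frac{64\sigma a^2\eta^3}{(8-g)^3}\sech^2\tau\,(3\tanh\tau-2\tau)\right\|\le C\eta^4.
\]
\end{enumerate}
\end{thm}

Here we write $H=\frac12+\frac\eta2\tanh(\kappa\eta\int_0^tk)$ and find the rate $k\approx1$ by contraction. Monotonicity and exponential decay are built into this formula, and the expansions are read from the equation for $k$.

We close the introduction with the origins of these arguments. No result of \cite{MT} or \cite{ST} is assumed, but we borrow ideas from both. Lemma \ref{planar} is due to \cite{ST}, which also develops a perturbation theory around that orbit. Lemma \ref{linearized} is a simple case of the theory of exponential dichotomies; see Palmer \cite{Palmer}. From \cite{MT} we take the induction on derivatives that ends Section \ref{sec_weak}, and also the energy and the barrier height of Section \ref{sec_gravity}, for which \cite{MT} adapts work of Bonheure, Cid, De Coster, and Sanchez \cite{BCDS}. The exit time argument is that of Wa\.zewski \cite{Waz}. Topological and shooting constructions of third order heteroclinics appear in Kopell and Howard \cite{KH}, Conley \cite{Conley}, and Bertozzi and Shearer \cite{BS}. Our formula for $H$ is suggested by the factored scalar equation that \cite{MT} obtains from its center manifold. Fixed point arguments have replaced center manifolds in other small amplitude problems, as in M\'etivier and Zumbrun \cite{MZ} and Scheel and Tao \cite{ScT}. The exponential weight that we use for uniqueness is familiar from Vanderbauwhede and van Gils \cite{VG}.

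%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak capillarity in the regions $\mathcal C_{\pm1}$}\label{sec_weak}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem \ref{thm_weak}. We start with two standard facts, both of which will be used again later.

The first is the unstable manifold theorem \cite[Chapter 9]{Teschl}. Every neighborhood of a hyperbolic equilibrium of a smooth vector field contains a $C^1$ disc through the equilibrium that is tangent there to the unstable subspace, is invariant under the backward flow, and consists of points whose backward orbits converge to the equilibrium.

The second concerns equations with constant coefficients. We write $\partial=d/dt$.

\begin{lem}\label{constant}
Let $P$ be a real polynomial of degree $m\in\{1,2\}$ with no root on the imaginary axis. Then $P(\partial)$ is an isomorphism from $C^m_b$ to $C^0_b$ and from $C^m_0$ to $C^0_0$. Moreover, there are $\gamma,C>0$ such that every $w\in C^m_b$ obeys the pointwise bound
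\begin{equation}\label{weighted}
\sum_{j=0}^m|w^{(j)}|\le CM(P(\partial)w),\quad\text{where}\quad M\varphi(t)=\sup_{s\in\R}e^{-\gamma|t-s|}|\varphi(s)|.
\end{equation}
\end{lem}

\begin{proof}
If $\pm\operatorname{Re}\lambda>\gamma>0$ and $\varphi\in C^0_b$, then the only bounded solution of $w'-\lambda w=\varphi$ is $w(t)=\int_{\pm\infty}^te^{\lambda(t-s)}\varphi(s)\,ds$, and it satisfies $|w|+|w'|\le CM\varphi$. Apply this to the linear factors of $P$ in turn, using $MM\varphi=M\varphi$. The resulting solution is real by uniqueness. Finally, $M\varphi$ vanishes at $\pm\infty$ whenever $\varphi$ does.
\end{proof}

For the rest of the section let $(g,A)\in\mathcal C_\iota$. Reversing time changes only the sign of $G$ in $\mathcal N$. In proving the next two lemmas we may therefore assume that $\iota=1$ and $G>0$ on $[\rho_-,\rho_\ast]$. The linearization of $\mathcal N$ at $\rho_\pm$ is $P_\pm(\partial)$, where
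\[
P_\pm(\lambda)=\lambda^2+G(\rho_\pm)\lambda-F'(\rho_\pm).
\]
Since $F'(\rho_-)>0>F'(\rho_+)$, the roots of $P_-$ are real with opposite signs, and those of $P_+$ then have negative real parts.

\begin{lem}\label{planar}
There is a solution $\rho_0$ of $\mathcal N(\rho_0)=0$ with $(\rho_0,\rho_0',\rho_0'')(\iota t)\to(\rho_\pm,0,0)$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Follow the branch of the unstable curve of $(\rho_-,0)$ that enters $\rho>\rho_-$. Its energy $\frac12(\rho')^2+V(\rho)$ tends to $0$ at $-\infty$ and has derivative $-G(\rho)(\rho')^2$. The energy is thus negative and decreasing for as long as $\rho_-<\rho<\rho_\ast$. Since $V(\rho_-)=V(\rho_\ast)=0$, the solution never leaves this interval, and the orbit is bounded. On its $\omega$-limit set the energy is a negative constant, which forces $\rho'=0$. This set therefore consists of equilibria of negative energy, and the only one is $(\rho_+,0)$.
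\end{proof}

Fix any such solution, translated so that $\rho_0'(0)\ne0$, and let $X=\{w\in C^2_0:w(0)=0\}$. The next lemma shows that a function near $\rho_0$ can be recovered from its residual.

\begin{lem}\label{linearized}
There are a closed ball $B\subset C^0_0$ centered at $0$ and a Lipschitz map $B\ni y\mapsto\rho[y]\in\rho_0+X$ such that $\mathcal N(\rho[y])=y$ and $\rho[0]=\rho_0$.
\end{lem}

\begin{proof}
The map $w\mapsto\mathcal N(\rho_0+w)$ is $C^1$ from $X$ to $C^0_0$, and its derivative at $0$ is
\[
\mathcal Lw=w''+G(\rho_0)w'+\bigl(G'(\rho_0)\rho_0'-F'(\rho_0)\bigr)w.
\]
By the inverse function theorem it suffices to show that $\mathcal L:X\to C^0_0$ is bijective. As $\rho_0'(0)\ne0$, this will follow once we know that $\mathcal L:C^2_0\to C^0_0$ is onto with kernel spanned by $\rho_0'$.

Differentiating $\mathcal N(\rho_0)=0$ shows that $\rho_0'$ lies in the kernel. The Wronskian of two elements of the kernel is bounded and is a multiple of $\exp(\int_t^0G(\rho_0))$, which is unbounded as $t\to-\infty$. So the Wronskian vanishes and the kernel is a line.

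Now let $\varphi\in C^0_0$. Take a continuous cutoff $0\le\chi\le1$ that equals $1$ near $-\infty$ and is supported far to the left. Then $P_-(\partial)+\chi(\mathcal L-P_-(\partial))$ is close in norm to $P_-(\partial)$, so it is invertible from $C^2_0$ to $C^0_0$. This yields a solution $w_-$ of $\mathcal Lw=\varphi$ near $-\infty$ that decays there along with two derivatives. In the same way there is a solution $w_+$ near $+\infty$ that decays there. Both extend to solutions on $\R$, since the equation is linear. The roots of $P_+$ have negative real parts, so by Gronwall's inequality every solution of $\mathcal Lw=0$ decays at $+\infty$ along with two derivatives. Applying this to $w_--w_+$ gives $w_-\in C^2_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weak}]
The argument has three steps.

\emph{Step 1: The equation for the residual.} If $y=\mathcal N(\rho)$, then \eqref{profile} is the same as
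\begin{equation}\label{residual}
\sigma y'+b(\rho)y=\sigma R(\rho),\quad\text{where}\quad R(\rho)=\bigl(G(\rho)\rho'-F(\rho)\bigr)'-3\rho'\rho''-(\rho')^3.
\end{equation}
Only two derivatives of $\rho$ occur in $R$, so $y\mapsto R(\rho[y])$ is bounded and Lipschitz from $B$ to $C^0_0$. Likewise $y\mapsto b(\rho[y])$ is bounded and Lipschitz from $B$ to $C^0_b$, with a uniform positive lower bound.

For $\sigma>0$ and $p,\varphi\in C^0_b$ with $\inf p>0$, the unique bounded solution of $\sigma v'+pv=\varphi$ is
\begin{equation}\label{damped}
v(t)=\frac1\sigma\int_{-\infty}^t\exp\left(-\frac1\sigma\int_s^tp\right)\varphi(s)\,ds,\quad\text{and}\quad \|v\|\le\frac{\|\varphi\|}{\inf p}.
\end{equation}
It lies in $C^0_0$ if $\varphi$ does. For $y\in B$, let $\mathcal T_\sigma y\in C^0_0$ be this solution with $p=b(\rho[y])$ and $\varphi=\sigma R(\rho[y])$, and set $\mathcal T_0y=0$. Then $\|\mathcal T_\sigma y\|\le C\sigma$.

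\emph{Step 2: Contraction.} Let $v_i=\mathcal T_{\sigma_i}y_i$ with $\sigma_i>0$ for $i=1,2$, and write $b_i=b(\rho[y_i])$ and $R_i=R(\rho[y_i])$. Then
\[
\sigma_1(v_1-v_2)'+b_1(v_1-v_2)=\sigma_1(R_1-R_2)+(\sigma_1b_2-\sigma_2b_1)\frac{v_2}{\sigma_2}.
\]
Since $\|v_2/\sigma_2\|\le C$, the bound in \eqref{damped} gives
\[
\|\mathcal T_{\sigma_1}y_1-\mathcal T_{\sigma_2}y_2\|\le C\sigma_1\|y_1-y_2\|+C|\sigma_1-\sigma_2|.
\]
By Step 1 this also holds if $\sigma_1$ or $\sigma_2$ is zero. Hence, for small $\sigma_\ast$ and $0\le\sigma\le\sigma_\ast$, the map $\mathcal T_\sigma$ sends $B$ to itself with Lipschitz constant at most $1/2$, and its fixed point $y_\sigma$ is Lipschitz in $\sigma$. So is $\rho_\sigma=\rho[y_\sigma]\in\rho_0+X$. For $\sigma>0$ we have $y_\sigma\in C^1$, so $\rho_\sigma$ is $C^3$ and solves \eqref{profile}. For each $\sigma\in[0,\sigma_\ast]$, differentiating the equation gives $\rho_\sigma\in C^\infty_b$. Thus $H_\sigma=e^{\rho_\sigma}$ is a bore of type $\iota$.

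\emph{Step 3: Higher derivatives.} Shrink $\sigma_\ast$ so that $p=b(\rho_\sigma)+3\sigma\rho_\sigma'$ has a uniform positive lower bound. Differentiating \eqref{profile} $n\ge1$ times shows that $v=\rho_\sigma^{(n+2)}$ solves $\sigma v'+pv=\varphi$, where $\varphi$ is a smooth function of $\sigma,\rho_\sigma,\dots,\rho_\sigma^{(n+1)}$. By \eqref{damped} and induction, $\rho_\sigma$ is bounded in each $C^m_b$ uniformly in $\sigma$. Landau's inequality $\|w'\|^2\le4\|w\|\|w''\|$, applied to the derivatives of $\rho_{\sigma_1}-\rho_{\sigma_2}$, now turns continuity in $C^2_b$ into continuity in each $C^m_b$. The same then holds for $H_\sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Any capillarity and strong gravity}\label{sec_gravity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now assume the hypotheses of Theorem \ref{thm_gravity} and view \eqref{height} as a flow for $(H,H',H'')\in(0,\infty)\times\R^2$. Set
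\[
W(H)=4\mu AV(\log H)\quad\text{and}\quad h=\frac A4e^{-\rho_\ast},
\]
so that $W'=-f$ and the assumption on $g$ reads $g>A^2/h^3$. The reflection $r\mapsto\log(A/4)-r$ preserves $F$, exchanges $\rho_-$ and $\rho_+$, and sends $\rho_\ast$ to $\log h$. Hence $\int_{\log h}^{\rho_+}F=\int_{\rho_-}^{\rho_\ast}F=0$, and we have
\begin{equation}\label{barrier}
h<H_-,\qquad W(h)=W(H_+),\qquad W\le0 \text{ on }(0,H_+].
\end{equation}
Multiplying \eqref{height} by $H'$ gives the energy identity
\begin{equation}\label{energy}
E'=\sigma(H'')^2+\left(g-\frac{A^2}{H^3}\right)(H')^2\quad\text{for}\quad E=\sigma H'H''+2\mu A\left(\frac{H'}{H}\right)^2+W(H).
\end{equation}
Along a nonconstant solution $H'$ cannot vanish on an interval. So $E$ increases strictly wherever $H^3>A^2/g$, an open condition that holds for $H\ge h$. We will work in the open region
\[
D=\{(H,H',H''):H>h\text{ and }E<1\}.
\]

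\begin{lem}\label{trapped}
If a solution stays in $D$ throughout its maximal forward interval $[0,T)$, then $T=\infty$ and it converges to $(H_-,0,0)$ or to $(H_+,0,0)$.
\end{lem}

\begin{proof}
By \eqref{energy} we have $H',H''\in L^2(0,T)$. Then $(H')^2$ has an integrable derivative, so $H'$ is bounded. Since $H>h$, equation \eqref{height} now shows that
\begin{equation}\label{L2}
\sigma H'''-f(H)\in L^2(0,T).
\end{equation}
The function $f$ is bounded and Lipschitz on $[h,\infty)$, so $H''$ is uniformly continuous. If $T$ were finite, the solution would remain in a compact subset of the phase space, contrary to maximality. Thus $T=\infty$. A uniformly continuous function in $L^2(0,\infty)$ tends to zero, so $H''\to0$, and in turn $H'\to0$.

Integrating \eqref{L2} over $[t,t+1]$ gives $\int_t^{t+1}f(H)\to0$, and hence $f(H(t))\to0$ because $H'\to0$. As $f$ vanishes only at $H_\pm$ and tends to $-4a$ at infinity, $H$ converges to $H_-$ or to $H_+$.
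\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gravity}]
The argument has three steps.

\emph{Step 1: A loop of orbits leaving $H_+$.} At $x_+=(H_+,0,0)\in D$ the characteristic polynomial is
\[
\sigma\lambda^3+4\mu AH_+^{-2}\lambda^2-(g-A^2H_+^{-3})\lambda-f'(H_+).
\]
Its constant term is positive, so it has a root $\lambda_1<0$, and the other two roots satisfy $\lambda_2\lambda_3>0$. Its linear coefficient is negative, so $\lambda_1(\lambda_2+\lambda_3)+\lambda_2\lambda_3<0$ and therefore $\lambda_2+\lambda_3>0$. Thus $\lambda_2$ and $\lambda_3$ have positive real parts, and the unstable subspace is the plane $x_3=(\lambda_2+\lambda_3)x_2-\lambda_2\lambda_3x_1$. Near $x_+$ the unstable manifold is consequently a graph over the $(H,H')$ plane. Let $\Gamma$ be the loop in it that lies over a small circle centered at $(H_+,0)$.

The backward orbit of each $x\in\Gamma$ is nonconstant, lies in $D$, and tends to $x_+$. Hence $E(x)>W(H_+)$. If one of the forward orbits stays in $D$, then it cannot converge to $x_+$, and by Lemma \ref{trapped} it converges to $(H_-,0,0)$. Differentiating \eqref{height} bounds all of its derivatives, so it is a surging bore. Suppose, for a contradiction, that every $x\in\Gamma$ instead reaches $\partial D$ at a first time $T(x)>0$.

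\emph{Step 2: The exit time is continuous.} On $[0,T(x)]$ we have $E>W(H_+)=W(h)$. Since $E=W(H)$ whenever $H'=0$, it follows that
\begin{equation}\label{avoid}
(H,H')\ne(H_+,0)\quad\text{and}\quad(H,H')\ne(h,0)\quad\text{on }[0,T(x)].
\end{equation}
At time $T(x)$, either $H=h$, in which case $H'<0$ by \eqref{avoid}, or $E=1$ and $E$ is strictly increasing. So for all small $\varepsilon>0$ the orbit lies in $D$ on $[0,T(x)-\varepsilon]$ and outside $\overline D$ at time $T(x)+\varepsilon$. Both properties persist for nearby initial points, so $T$ is continuous on $\Gamma$.

\emph{Step 3: Winding numbers.} For $s\in[0,1]$ and $x\in\Gamma$, let $\Gamma_s(x)$ be the value of $(H,H')$ at time $sT(x)$. By Step 2 this is a homotopy of loops in $\R^2\setminus\{(H_+,0)\}$, and $\Gamma_0$ winds once around $(H_+,0)$. However, $\Gamma_1$ misses the ray $\{H\le H_+,\ H'=0\}$. Indeed, an exit point over this ray would have $E=W(H)\le0$ by \eqref{barrier} and $H>h$ by \eqref{avoid}, so it would belong to $D$. Thus $\Gamma_1$ has winding number zero, a contradiction.
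\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Any capillarity and flux near one}\label{sec_flux}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem \ref{thm_flux}. Fix $\sigma\ge0$ and $g\ne8$, recall \eqref{scales}, and assume that $0<\eta\le1/2$. All constants in this section, including those implied by $O(\cdot)$, are independent of $\eta$ and $t$. Since $\mu>0$ and $g\neq8$, Lemma \ref{constant} applies to
\[
L_\sigma=\sigma\partial^2+16\mu\partial+(8-g).
\]
In particular $L_\sigma^{-1}:C^0_b\to C^1_b$ is bounded, whether or not $\sigma=0$.

For $k$ in the ball $K=\{k\in C^1_b:\|k-1\|+\|k'\|\le1/2\}$ we set
\begin{equation}\label{ansatz}
z=z[k]=\tanh\left(\kappa\eta\int_0^tk\right)\quad\text{and}\quad H=\frac{1+\eta z}{2}.
\end{equation}
Then $z'=\kappa\eta k(1-z^2)$ and $f(H)=a\eta^2(1-z^2)/H^2$, while
\begin{equation}\label{derivatives}
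\begin{aligned}
H'&=\tfrac12\kappa\eta^2(1-z^2)\,k,\\
H''&=\tfrac12\kappa\eta^2(1-z^2)\,(k'-2\kappa\eta zk^2),\\
H'''&=\tfrac12\kappa\eta^2(1-z^2)\,(k''-\eta S)\quad\text{for}\quad S=6\kappa zkk'+\kappa^2\eta(2-6z^2)k^3.
\end{aligned}
\end{equation}
The factor $\frac12\kappa\eta^2(1-z^2)$ therefore cancels from \eqref{height}, which becomes
\begin{multline}\label{rate}
\sigma(k''-\eta S)+\frac{16\mu(1-\eta^2)}{(1+\eta z)^2}\left(k'-2\kappa\eta zk^2-\frac{\kappa\eta^2(1-z^2)k^2}{1+\eta z}\right)\\
+\left(\frac{8(1-\eta^2)^2}{(1+\eta z)^3}-g\right)k-\frac{8-g}{(1+\eta z)^2}=0.
\end{multline}
At $\eta=0$ the left side is $L_\sigma(k-1)$. Thus \eqref{rate} has the form
\begin{equation}\label{fixed}
L_\sigma(k-1)=\eta(Q+\sigma S),
\end{equation}
where $Q=Q(z,k,k',\eta)$ is a polynomial divided by $(1+\eta z)^3$ and does not depend on $\sigma$. The only value of $Q$ that we need comes from differentiating \eqref{rate} in $\eta$:
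\begin{equation}\label{Qvalue}
Q(z,1,0,0)=\bigl(32\mu\kappa+24-2(8-g)\bigr)z=2(8-g)\beta z.
\end{equation}

The first lemma controls the dependence of $z$ on $k$.

\begin{lem}\label{transfer}
For $k,\ell\in K$ we have $\|z[k]-z[\ell]\|\le C\|k-\ell\|$. Suppose in addition that $k,\ell=1+O(\eta)$ and $k-\ell=\eta^jq(\tau)+O(\eta^{j+1})$, where $j\ge1$ and $q\in C^0_b$ is independent of $\eta$. Then
\[
z[k]-z[\ell]=\eta^j\sech^2\tau\int_0^\tau q(s)\,ds+O(\eta^{j+1}).
\]
\end{lem}

\begin{proof}
By the mean value theorem,
\[
z[k]-z[\ell]=\sech^2\xi\cdot\kappa\eta\int_0^t(k-\ell),\quad\text{where}\quad|\xi-\tau|\le|\tau|\max\{\|k-1\|,\|\ell-1\|\}\le\frac{|\tau|}2.
\]
Between $\tau/2$ and $3\tau/2$ the function $\sech^2$ and its derivative are $O(e^{-|\tau|})$. The product is thus $O(|\tau|e^{-|\tau|})\|k-\ell\|$, which proves the first claim. Under the additional hypotheses its two factors are $\sech^2\tau+O(\eta|\tau|e^{-|\tau|})$ and $\eta^j\int_0^\tau q+O(\eta^{j+1}|\tau|)$, which proves the second.
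\end{proof}

We can now solve for the rate.

\begin{lem}\label{solve}
For all small $\eta$, equation \eqref{fixed} has a solution $k\in K$ such that $k,z[k]\in C^\infty_b$ and
\begin{equation}\label{kbounds}
k=1+O(\eta),\qquad k'=O(\eta^2),\qquad k''=O(\eta^3),\qquad z[k]=\tanh\tau+O(\eta).
\end{equation}
\end{lem}

\begin{proof}
Write $N=Q+\sigma S$. By Lemma \ref{transfer}, the map $k\mapsto N(z[k],k,k',\eta)$ is bounded and Lipschitz from $K$ to $C^0_b$, uniformly in $\eta$. So for small $\eta$ the map $k\mapsto1+\eta L_\sigma^{-1}N$ is a contraction of $K$. Its fixed point satisfies $k=1+O(\eta)$, and hence $z=z[1]+O(\eta)$. Equation \eqref{rate} can be solved for $k''$ if $\sigma>0$ and for $k'$ if $\sigma=0$. Together with $z'=\kappa\eta k(1-z^2)$, this gives $k,z\in C^\infty_b$ by induction.

Differentiating \eqref{fixed} in $t$ and using $z'=O(\eta)$, we find that
\[
\|k'\|_{C^1_b}\le C\|L_\sigma k'\|\le C\eta\bigl(\eta+\|k'\|_{C^1_b}\bigr).
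\]
Hence $k',k''=O(\eta^2)$, and so $z''=O(\eta^2)$. A second differentiation gives $\|k''\|_{C^1_b}\le C\eta(\eta^2+\|k''\|_{C^1_b})$, and so $k''=O(\eta^3)$.
\end{proof}

Uniqueness comes from the weighted bound for the same operator.

\begin{lem}\label{unique}
There is an open ball $\mathcal V$ centered at $(1/2,0,0)$ such that the following holds for all small $\eta$. If $H$ and $\widetilde H$ solve \eqref{height} on $\R$, the curves $(H,H',H'')$ and $(\widetilde H,\widetilde H',\widetilde H'')$ stay in $\mathcal V$, and $H(0)=\widetilde H(0)$, then $H=\widetilde H$.
\end{lem}

\begin{proof}
Write \eqref{height} as $\sigma H'''+\Psi(H,H',H'',A)=0$. At $(1/2,0,0,1)$ the gradient of $\Psi$ in its first three variables is $(0,8-g,16\mu)$. Given $\theta>0$, we may therefore take $\mathcal V$ and $\eta$ so small that $w=\widetilde H-H$ satisfies
\[
|L_\sigma w'|\le\theta(|w|+|w'|+|w''|).
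\]
The functions $w$, $w'$, $w''$, and $\sigma w'''$ are bounded, so \eqref{weighted} applies to $w'$. Let $n=M(|w'|+|w''|)(0)$. Since $w(0)=0$, integrating $|w'(t)|\le ne^{\gamma|t|}$ gives $Mw(0)\le n/\gamma$. Applying $M$ to \eqref{weighted} then yields
\[
n\le CM(L_\sigma w')(0)\le C\theta(1+1/\gamma)n.
\]
For small $\theta$ this forces $n=0$, and so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flux}]
Let $\eta$ be small, take $k$ from Lemma \ref{solve}, and define $H$ by \eqref{ansatz}. This is a positive solution of \eqref{height} in $C^\infty_b$. We check its properties in three steps.

\emph{Step 1: Monotonicity, decay, and uniqueness.} The first item holds because $z(0)=0$, $k\ge1/2$, and $\sgn\kappa=\iota$. The bound $k\ge1/2$ also gives $1-|z|\le1-z^2\le4e^{-|\tau|}$. With \eqref{derivatives} and \eqref{kbounds}, this proves the decay estimates in the third item, and hence \eqref{limits}. It also shows that $(H,H',H'')$ stays in the ball $\mathcal V$ of Lemma \ref{unique} when $\eta$ is small. Any heteroclinic joining $H_-$ and $H_+$ has a translate equal to $1/2$ at $t=0$, so that lemma proves the second item.

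\emph{Step 2: The viscous correction.} By \eqref{fixed}, \eqref{Qvalue}, and \eqref{kbounds},
\[
k-1=\frac{\eta Q+\sigma\eta S-16\mu k'-\sigma k''}{8-g}=2\beta\eta\tanh\tau+O(\eta^2).
\]
Lemma \ref{transfer} with $\ell=1$ gives $z=\tanh\tau+2\beta\eta\sech^2\tau\,\log\cosh\tau+O(\eta^2)$. This proves the fourth item, which implies the remaining estimate in the third.

\emph{Step 3: The capillary correction.} Let $k_0$ be the rate for $\sigma=0$, and abbreviate $Q[k]=Q(z[k],k,k',\eta)$. Subtracting the two versions of \eqref{fixed} gives
\[
L_0(k-k_0)=\eta\bigl(Q[k]-Q[k_0]\bigr)+\sigma(\eta S-k'').
\]
By \eqref{kbounds} and the formula for $S$, the last term is
\[
(8-g)\eta^2q(\tau)+O(\eta^3)\quad\text{for}\quad q(s)=\frac{\sigma\kappa^2}{8-g}(2-6\tanh^2s).
\]
Hence $\|k-k_0\|_{C^1_b}\le C\eta\|k-k_0\|_{C^1_b}+C\eta^2$, so this norm is $O(\eta^2)$ and $\eta(Q[k]-Q[k_0])=O(\eta^3)$. Since $\partial(q(\tau))=O(\eta)$, we arrive at $L_0(k-k_0-\eta^2q(\tau))=O(\eta^3)$, and therefore $k-k_0=\eta^2q(\tau)+O(\eta^3)$. Lemma \ref{transfer} with $\ell=k_0$ now gives
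\[
H-H_0=\frac{\eta^3}{2}\sech^2\tau\int_0^\tau q(s)\,ds+O(\eta^4)=\frac{\sigma\kappa^2\eta^3}{8-g}\sech^2\tau\,(3\tanh\tau-2\tau)+O(\eta^4).
\]
As $\kappa^2=64a^2/(8-g)^2$, this is the fifth item.
\end{proof}

\end{document}
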